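# Sharp h-principle for the 2D incompressible porous media equation with viscosity jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve Mengual's h-principle for the 2D IPM system with Atwood number $0<|A|<1$. The answer depends on the integrability of the velocity, with critical exponent $q_A=1+|A|/(1+\sqrt{1-A^2})$. For $q<q_A$ the subsolution inequality, strictness and continuity can all be dropped: on the torus, every solution of the underlying linear system with finite action is a limit of two-phase $L^q$-solutions with the same initial and final data. For $q\ge q_A$ this fails, and the relaxation is nonlocal and strictly larger than the set of subsolutions. For all but countably many $A$ we characterize the weak limits of bounded periodic solutions that have continuous phase. For every $A$ we extend the h-principle for bounded solutions to fields that satisfy the subsolution inequality only on average.

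## 1. Introduction and main results

Two incompressible fluids with different densities and viscosities fill a porous medium $\mathscr D$ and move under gravity. We identify $\mathbb R^2\simeq\mathbb C$ and write $\mathbf i=(0,1)$. In the normalization of [M], the phase $\theta$ and the velocity $u$ satisfy
$$\partial_t\theta+\nabla\cdot(\theta u)=0,\qquad \nabla\cdot u=0,\qquad u+A\theta u+\theta\mathbf i=-\nabla p \tag{IPM$_A$}$$
in $(0,T)\times\mathscr D$. Throughout, $0<|A|<1$ and $T<\infty$. The domain is either $(-1,1)^2$ with the no-flux condition, or $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ with $\int u\,dx=0$.

Replacing $\theta u$ by a new unknown $m$ gives a linear system for $z=(\theta,u,m)$:
$$\partial_t\theta+\nabla\cdot m=0,\qquad \nabla\cdot u=0,\qquad \nabla^\perp\cdot(u+Am+\theta\mathbf i)=0. \tag{T$_A$}$$
It is understood weakly, with no flux for $u$ and $m$ on the square and $\int u\,dx=0$ on the torus. It always includes the bound $|\theta|\le1$. The last two equations, with the side condition on $u$, form the **Biot–Savart system**. By the first equation, $\theta\in C([0,T];L^\infty_{w^*})$, and phases converge in this space along sequences that converge weakly in $L^q$, $q>1$.

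An **$L^q$-solution** is a solution $z\in L^\infty_tL^q_x$ of $(\mathrm T_A)$ with $m=\theta u$. It is **two-phase** if it takes values a.e. in
$$\mathcal K=\{|\theta|=1,\ m=\theta u\}.$$
A **subsolution** is a solution $z\in L^2$ of $(\mathrm T_A)$ with values in the closure of
$$\mathcal U_A=\{|2(1-\theta A)(m-\theta u)+(1-\theta^2)(Au+\mathbf i)|<(1-\theta^2)|Au+\mathbf i|\}. \tag{1.1}$$
The h-principle of [M] approximates by solutions those bounded subsolutions that are continuous and $\mathcal U_A$-valued in an open mixing zone and exact outside it. We ask which of these hypotheses are needed.

**The main results.** The volume fractions $n_\pm$ and mean velocities $u_\pm$ of the two fluids are given by $n_\pm=\frac{1\pm\theta}2$ and $n_\pm u_\pm=\frac{u\pm m}2$. Put
$$N_q(z)=n_+|u_+|^q+n_-|u_-|^q .$$
A term with $n_\pm=0$ is $0$ if $u\pm m=0$ and $+\infty$ otherwise. The function $N_q$ is convex and lower semicontinuous. It dominates $|u|^q$ and $|m|^q$, and equals $|u|^q$ when $m=\theta u$. The **$q$-action** of $z$ is $\operatorname{ess\,sup}_t\int N_q(z)\,dx$. Finally, let
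$$K=\sqrt{\frac{1+|A|}{1-|A|}},\qquad q_A=\frac{2K}{K+1}=1+\frac{|A|}{1+\sqrt{1-A^2}}\in(1,2).$$

**Theorem 1.1.** *Let $\mathscr D=\mathbb T^2$ and $1<q<q_A$. A triple $z$ is a weak\* limit in $L^\infty_tL^q_x$ of a sequence of $L^q$-solutions if and only if it solves $(\mathrm T_A)$ and has finite $q$-action. In that case the solutions can be taken two-phase, with the same initial and final phase as $z$. For every $q_A\le q<\infty$ the equivalence is false.*

For $q\ge q_A$ a constraint appears, but it is not (1.1). Given $\theta:\mathscr D\to[-1,1]$, let $\mathcal A(\theta)$ be the set of $z\in L^2(\mathscr D;\bar{\mathcal U}_A)$ with phase $\theta$ that solve the Biot–Savart system. An **averaged subsolution** is a solution of $(\mathrm T_A)$ with
$$z(t)\in\overline{\operatorname{co}}\,\mathcal A(\theta(t))\quad\text{for a.e. }t, \tag{1.2}$$
where the closed convex hull is taken in $L^2(\mathscr D)$.

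**Theorem 1.2.**

*(a) For $q\ge q_A$ the $L^q$-solutions form a bounded subset of $L^\infty_tL^2_x$, and all their weak limits are averaged subsolutions.*

*(b) On $\mathbb T^2$, the averaged subsolutions are exactly the weak $L^2$ limits of solutions $z_k$ of $(\mathrm T_A)$ with $\operatorname{dist}(z_k,\mathcal K)\to0$ in $L^2((0,T)\times\mathbb T^2)$.*

*(c) Let $A$ lie outside a countable set, which depends only on $T$. A triple whose phase is continuous on $(0,T)\times\mathbb T^2$ is a weak $L^2$ limit of two-phase $L^\infty$-solutions if and only if it is an averaged subsolution.*

Part (c) assumes no strictness and no regularity of $u$ or $m$. Both the gap between (1.1) and (1.2) and the threshold $q_A$ are already visible for flat interfaces.

**Theorem 1.3.** *Let $\mathscr D=(-1,1)^2$.*

*(a) Let $z_*\in\mathbb R^5$ be any state with $|\theta_*|<1$. There are two-phase $L^\infty$-solutions, starting from the unstable planar phase $\operatorname{sgn}x_2$, whose weak limit is continuous near some point and equals $z_*$ at that point. There is also such a sequence whose limit phase is not the phase of any subsolution.*

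*(b) Let $q>1$. The rest state is the only $L^q$-solution starting from the stable planar phase $-\operatorname{sgn}x_2$ if and only if $q\ge q_A$.*

Thus weak limits obey no pointwise constraint where $|\theta|<1$. In particular, they can have $m\ne\theta u$ at the pinch $Au+\mathbf i=0$ of $\mathcal U_A$.

Theorems 1.1 and 1.2(b) are complete characterizations. For exact solutions with $q\ge q_A$ a gap remains. We do not know whether the exceptional set in Theorem 1.2(c) is empty, whether the continuity of the phase can be dropped there, or whether the initial phase can be prescribed. Theorem 2.2 below holds for every $A$ and keeps the initial phase, under a strictness assumption.

### 1.1. A link between the viscosity jump and the relaxation

The map $(\theta,u,m)(t,x)\mapsto(-\theta,-u,m)(t,-x)$ changes $A$ into $-A$, so we assume from now on that $0<A<1$. We use on $\mathbb R^5$ the affine coordinates $z=(\mu,E,w)$, where
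$$\mu=1+A\theta,\qquad w=Au+\mathbf i,\qquad E=w+A^2m+A\theta\mathbf i .$$
Then $d:=E-\mu w=A^2(m-\theta u)$, and $(\mathrm T_A)$ becomes
$$\mathrm D\mu+\nabla\cdot E=0,\qquad\nabla\cdot w=0,\qquad\nabla^\perp\cdot E=0,\qquad \mathrm D:=A\partial_t-\partial_{x_2}. \tag{1.3}$$
Let $\mathbb B_A(\mu)\subset\mathbb C$ be the closed disc with diameter $[h,\mu]$, where $h=\frac{1-A^2}{2-\mu}$. Since $\mu-h=\frac{A^2(1-\theta^2)}{1-A\theta}$, formula (1.1) gives
$$\bar{\mathcal U}_A=\{|\mu-1|\le A,\ E=\rho w\text{ for some }\rho\in\mathbb B_A(\mu)\}. \tag{1.4}$$
The set $\mathcal U_A$ corresponds to $w\neq0$ and $\rho$ in the open disc. On $\bar{\mathcal U}_A$,
$$E\cdot w\ge(1-A)|w|^2,\qquad |E|\le(1+A)|w|. \tag{1.5}$$
We shall also use the fluxes
$$j_\pm:=\pm\frac{E-(1\mp A)w}{2A}=n_\pm w\pm\frac d{2A}=n_\pm(Au_\pm+\mathbf i). \tag{1.6}$$
On $\mathbb T^2$, replacing each function $f$ by $f(As,x-s\mathbf i)$ turns (1.3) into a system independent of $A$, posed for $0<s<T/A$:
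$$\partial_s\mu+\nabla\cdot E=0,\qquad\nabla\cdot w=0,\qquad\nabla^\perp\cdot E=0,\qquad\int w\,dx=\mathbf i. \tag{1.7}$$

At each time, Darcy's law is therefore a two-phase conductivity problem. This has two consequences. First, such problems have wild very weak solutions below the exponent $q_A$ [AFS]. Second, the effective coefficient $\rho$ can oscillate quickly in time while $\mu$ barely moves, and this convexifies $\mathcal A(\theta)$. Neither happens for $A=0$, where $\theta$ determines $u$ and $\mathcal A(\theta)$ is convex.

**Organization of the paper.** In Section 2 we state two h-principles and deduce Theorems 1.1 and 1.3. The h-principles are proved in Section 3. Section 4 describes the relaxation on both sides of $q_A$ and proves Theorem 1.2. Constants may depend on $A$, $q$ and $T$.

## 2. H-principle for $(\mathrm{IPM}_A)$

**Brief overview of earlier work.** For $A=0$, Córdoba, Faraco and Gancedo [CFG] proved non-uniqueness by convex integration. Székelyhidi [Sz] computed the relaxation and related it to Otto's mixing profile [O]. See [CCF] for non-flat interfaces and [CFM] for an h-principle valid at every time.

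For $A\ne0$, Mengual [M] proved that $\bar{\mathcal U}_A$ is the lamination hull of $\mathcal K$, established the h-principle, and conjectured that $\bar{\mathcal U}_A$ is the full relaxation. Luna-Velasco and Mengual [LM] recently constructed mixing solutions for non-flat interfaces. They also showed that $\bar{\mathcal U}_A$ is the $\Lambda$-convex hull of $\mathcal K$, and that it is the set of constant states that are limits of local solutions in $C_tL^2_w$. That topology excludes fast oscillations in time. Theorem 1.3(a) shows that $\bar{\mathcal U}_A$ is not the relaxation for weak convergence in space-time, the topology in which the set of solutions is precompact.

**Our extension.** Let $\emptyset\ne\Omega_{\rm mix}\subset(0,T]\times\mathscr D$ be relatively open, with time slices $\Omega_{\rm mix}(t)$.

**Definition 2.1.** Let $\breve z\in C([0,T];L^\infty_{w^*})$ solve $(\mathrm T_A)$, be continuous in $\Omega_{\rm mix}$, and satisfy $\breve m=\breve\theta\breve u$ a.e. outside $\Omega_{\rm mix}(t)$ for every $t$. We call $\breve z$ **strict on average** if there are $p,\psi\in C_c^\infty(\mathbb T\times\Omega_{\rm mix})$, with zero mean in the first variable $\tau$, such that
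$$\breve z(t,x)+(0,\nabla p,\nabla^\perp\psi)(\tau,t,x)\in\mathcal U_A\quad\text{on }\mathbb T\times\Omega_{\rm mix}. \tag{2.1}$$
The **strict subsolutions** of [M] are the case $p=\psi=0$.

**Theorem 2.1** ([M, Thm. 2.1]). *If $\breve z$ is a strict subsolution, there are $L^\infty$-solutions $z_k\in C([0,T];L^\infty_{w^*})$ such that:*

*(a) $z_k(t)=\breve z(t)$ outside $\Omega_{\rm mix}(t)$ for every $t$.*

*(b) For every $t$, $|\theta_k(t)|=1$ a.e. in $\Omega_{\rm mix}(t)$, and both phases have positive measure in each nonempty open subset of $\Omega_{\rm mix}(t)$.*

*(c) $z_k\rightharpoonup\breve z$ in $L^2((0,T)\times\mathscr D)$.*

To obtain this form, choose the error functions in [M] so that
$$\Big|\int_R(z_k-\breve z)(t)\,dx\Big|\le k^{-1}\sup_{x\in R}\operatorname{dist}(x,\partial\Omega_{\rm mix}(t))^2$$
for all rectangles $R\subset\Omega_{\rm mix}(t)$. On $\mathbb T^2$, first remove the circles $\{x_1=0\}$ and $\{x_2=0\}$ from $\Omega_{\rm mix}$. Thin rectangles along them show that $u_k-\breve u$ has no flux across either circle, so $\int u_k\,dx=0$. Then (c) follows from the energy bound (4.1) below.

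Our two h-principles are the following.

**Theorem 2.2** (Bounded velocities). *Theorem 2.1 remains true if $\breve z$ is only strict on average.*

**Theorem 2.3** (Below the critical exponent). *Let $1<q<q_A$ and $\Omega_{\rm mix}\subset(0,T)\times\mathscr D$. Let $\breve z$ solve $(\mathrm T_A)$ with $q$-action $M<\infty$. Suppose that $\breve z$ is continuous with $|\breve\theta|<1$ in $\Omega_{\rm mix}$, and that $\breve m=\breve\theta\breve u$ a.e. outside. Then there are $L^q$-solutions $z_k$ satisfying (a), (b) and*
$$z_k-\breve z\to0\ \text{ in }C([0,T];L^q_w),\qquad\sup_t\|(z_k-\breve z)(t)\|_q^q\le C(1+M).$$

The next lemma removes the continuity assumption on the torus.

**Lemma 2.1.** *Let $1<q<\infty$, and let $z$ solve $(\mathrm T_A)$ on $\mathbb T^2$ with finite $q$-action and $|\int\theta\,dx|<1$. Then $z$ is the strong $L^q$ limit of solutions $z^\varepsilon$ of $(\mathrm T_A)$ that are continuous with $|\theta^\varepsilon|<1$ on $(0,T)\times\mathbb T^2$. They have uniformly bounded $q$-action and the same initial and final phase as $z$.*

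*Proof.* We use (1.7) on $(0,S)$, where $S=T/A$. By (1.6), bounding the action amounts to bounding $\int F_q\,dx$, where $F_q=\sum_\pm n_\pm^{1-q}|j_\pm|^q$. This function is convex, and $q$-homogeneous in $(E,w)$.

Let $\delta(s)=\varepsilon s(S-s)$ with $\varepsilon S\le\frac12$, and let $\eta\in C_c^\infty(-1,1)$ be an even probability density. With $J=1+y\delta'(s)$, set
$$(\mu_1,E_1,w_1)(s)=\int(\mu,JE,Jw)(s+y\delta(s))\,\eta(y)\,dy .$$
This solves (1.7), by the chain rule and because $\int J\eta\,dy=1$. It belongs to $C((0,S);L^q)$. Next set
$$\mu^\varepsilon=e^{\delta^2\Delta}\mu_1,\qquad w^\varepsilon=e^{\delta^2\Delta}w_1,\qquad E^\varepsilon=e^{\delta^2\Delta}E_1-2\delta\delta'\nabla\mu^\varepsilon .$$
This again solves (1.7), and it is continuous for $0<s<S$. Positivity of the heat kernel gives $|\theta^\varepsilon|<1$. The initial and final phases are unchanged since $\delta(0)=\delta(S)=0$. The last term in $E^\varepsilon$ is $O(\varepsilon)$ uniformly, so $z^\varepsilon\to z$ in $L^q$.

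Without that term, the action is bounded by Jensen's inequality. The term adds $-2\delta\delta'\nabla n_\pm^\varepsilon$ to $j_\pm$. If $\Gamma$ is the heat kernel of $\mathbb R^2$ at time $\delta^2$ and $0\le n\le1$, Hölder's inequality gives
$$|\nabla\Gamma*n|^q\le(\Gamma*n)^{q-1}\int|\nabla\Gamma|^q\Gamma^{1-q}\le C\delta^{-q}(\Gamma*n)^{q-1}.$$
So its contribution to $F_q$ is at most $C|\delta'|^q$. ∎

*Proof of Theorem 1.1.* Limits of solutions solve $(\mathrm T_A)$, and have finite action by weak lower semicontinuity.

Conversely, if $|\int\theta\,dx|=1$, finiteness of the action makes $z$ itself a two-phase solution. Otherwise, apply Theorem 2.3 to each $z^\varepsilon$ with $\Omega_{\rm mix}=(0,T)\times\mathbb T^2$. The resulting solutions are uniformly bounded in $L^\infty_tL^q_x$, so a diagonal sequence converges to $z$.

For $q\ge q_A$, a constant state $(\theta,u,m)=(0,0,m)$ with $|m|$ large is not a limit of solutions, by the bound in Theorem 1.2(a). ∎

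We now show that a field which is strict on average can be locally arbitrary. Notice from (1.4) that $\mathcal U_A$ is invariant under $(E,w)\mapsto(cE,cw)$ for $c\in\mathbb C\setminus\{0\}$.

**Lemma 2.2.** *Let $\breve z$ be a strict subsolution and $(t_0,x_0)\in\Omega_{\rm mix}$ with $t_0<T$. Write $\breve z(t_0,x_0)=z_0=(\mu_0,E_0,w_0)$, and let $p_1,\psi_1\in C_c^\infty(B_2)$. For every small $r>0$ there is $z$, strict on average, with $z-\breve z\in C_c^\infty(\Omega_{\rm mix})$ and*
$$z(t_0,x_0+rx)=(\mu_0,\nabla p_1(x),\nabla^\perp\psi_1(x))+\breve z(t_0,x_0+rx)-z_0,\qquad|x|\le1 .$$

*Proof. Step 1. A loop of spirals.* There is $\eta>0$ such that
$$(\mu_0,cE_0+E',cw_0+w')\in\mathcal U_A\quad\text{whenever }c\ne0,\ |E'|+|w'|\le\eta|c|.$$
Choose $R\ge1$ with $|\nabla p_1|+|\nabla\psi_1|\le\eta R$. Let $\gamma(\tau)=\log R+\mathbf ib\sin2\pi\tau$, where $b$ is a zero of the Bessel function $J_0$. Then $|e^\gamma|=R$ and $\int_{\mathbb T}e^\gamma\,d\tau=0$.

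Take $\sigma_1,\sigma_2\in C_c^\infty((-1,1);[0,1])$ with $\sigma_2(0)=1$ and $\sigma_1=1$ on $\operatorname{supp}\sigma_2$. Take a logarithmic cutoff $\chi\in C_c^\infty(\mathbb R^2)$ with $\chi=1$ on $B_2$ and $|x||\nabla\chi|\le\varepsilon$. Set $c=\exp(\sigma_1(t)\chi(x)\gamma(\tau))$ and
$$p=((c-1)E_0)\cdot x+\sigma_2(t)p_1,\qquad\psi=((c-1)w_0)\cdot x^\perp+\sigma_2(t)\psi_1 .$$
Then
$$z_0+(0,\nabla p,\nabla^\perp\psi)=(\mu_0,cE_0+E',cw_0+w').$$
In $B_2$ the error $(E',w')$ equals $\sigma_2(\nabla p_1,\nabla^\perp\psi_1)$, and $|c|=R$ wherever it is nonzero. Outside $B_2$ the error is $O(\varepsilon|c|)$. So, for small $\varepsilon$, these states range over a compact subset of $\mathcal U_A$. For $t=0$ and $x\in B_2$ their mean in $\tau$ is $(\mu_0,\nabla p_1,\nabla^\perp\psi_1)$.

*Step 2. Insertion.* Replace $p$ by $rp(\tau,\frac{t-t_0}\lambda,\frac{x-x_0}r)$, and likewise $\psi$. Let $\bar p,\bar\psi$ be their means in $\tau$. Fix a cutoff $\zeta(t)$ with small support, equal to $1$ near $t_0$, and put
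$$\phi=-\frac{\zeta(t)}A\int_{t_0}^t\bar p\,dt',\qquad z=\breve z+(\Delta\phi,-\nabla\mathrm D\phi,\nabla^\perp\bar\psi).$$
Then $z$ solves (1.3). For fixed $r$ we have $z=\breve z+(0,\nabla\bar p,\nabla^\perp\bar\psi)+O(\lambda)$. The error vanishes at $t=t_0$ and is supported in a fixed compact subset of $\Omega_{\rm mix}$. By Step 1 and the continuity of $\breve z$, condition (2.1) holds for $z$ with the pair $(p-\bar p,\psi-\bar\psi)$ once $r$, and then $\lambda$, are small. ∎

*Proof of Theorem 1.3.* (a) Let $\breve z$ be the strict subsolution of [M, Thm. 2.2], with a mixing speed so small that the mixing zone does not reach $x_2=\pm1$ by time $T$. It starts from $\operatorname{sgn}x_2$, is $\mathcal K$-valued outside $\Omega_{\rm mix}$, and its phase takes all values in $(-1,1)$ at each positive time. Choose $(t_0,x_0)$ where $\breve\theta=\theta_*$, and $p_1,\psi_1$ with $(\nabla p_1,\nabla^\perp\psi_1)(0)=(E_*,w_*)$. Lemma 2.2 and Theorem 2.2 give the first claim.

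For the second, take $p_1=-|x|^2$ on $B_1$, and write $E(t)=\nabla\pi(t)$ on $B=B_r(x_0)$. For small $r$ we have $\pi(t,x_0)>\max_{\partial B}\pi(t)$ at $t=t_0$, and hence for $t$ near $t_0$.

Suppose a subsolution $\tilde z$ has the same phase as $z$. For a.e. $t$, the field $\tilde E-E=A(\tilde u-u)+A^2(\tilde m-m)$ is a gradient and is orthogonal to all gradients, so it vanishes. By (1.5), $\tilde w\cdot\nabla\pi\ge c|\nabla\pi|^2$ with $c>0$. Testing $\nabla\cdot\tilde w=0$ with $(\pi-\max_{\partial B}\pi)_+\mathbf 1_B$ shows that this function is zero, a contradiction.

(b) Let $q\ge q_A$. Then $u(t)\in L^2$ by Theorem 1.2(a), and so
$$\frac d{dt}\int\theta x_2\,dx=\int\theta u_2\,dx=-\int\mu|u|^2\,dx .$$
The initial phase minimizes $\int\theta x_2\,dx$, hence $u=0$.

For $q<q_A$, take $0<c<1/T$ and $\Omega_{\rm mix}=\{|x_2|<ct,\ t<T\}$. Let $\breve\theta=-x_2/(ct)$ there and $\breve\theta=-\operatorname{sgn}x_2$ elsewhere. With $\breve u=0$ and $\breve m=\frac c2(1-\breve\theta^2)\mathbf i$, Theorem 2.3 gives non-stationary solutions. ∎

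## 3. Proof of the h-principle

As in [M], all perturbations come from potentials. For smooth $\phi,\psi$, the field
$$P(\phi,\psi):=(\Delta\phi,-\nabla\mathrm D\phi,\nabla^\perp\psi)$$
solves (1.3).

The proof of Theorem 2.2 uses the chattering argument of control theory [AC], written with loops as in [G].

*Proof of Theorem 2.2.* Let $\Pi=\int_0^\tau p\,d\tau'$, which is periodic in $\tau$. Then, uniformly,
$$P\big(-\tfrac1{Ak}\Pi(kt,t,x),\,\psi(kt,t,x)\big)=(0,\nabla p,\nabla^\perp\psi)(kt,t,x)+O(k^{-1}). \tag{3.1}$$
This field is supported in a fixed compact subset of $\Omega_{\rm mix}$ and tends weakly to $0$. By (2.1), adding it to $\breve z$ gives a strict subsolution for large $k$. Apply Theorem 2.1 to each of these. The solutions obtained are uniformly bounded in $L^2$ by (4.1), so a diagonal sequence converges to $\breve z$. ∎

For Theorem 2.3 we use the strip $\mathcal S=\{|\theta|<1\}$ and the closure of the wave cone of [M],
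$$\Lambda=\{(\bar\mu,\bar E,\bar w):\bar E\cdot\bar w=0\}.$$
Write $\bar\nu$ for the barycenter of a measure $\nu$. The **laminates** form the smallest class that contains the Dirac masses and contains $\lambda\nu_1+(1-\lambda)\nu_2$, $0<\lambda<1$, whenever it contains $\nu_1,\nu_2$ with $\bar\nu_1-\bar\nu_2\in\Lambda$. This class is invariant under translations and dilations. It is also stable under replacing an atom by a laminate with that barycenter.

**Lemma 3.1.** *For each laminate $\nu$ there are $\phi_k,\psi_k\in C^\infty(\mathbb R^3)$ such that, with $y_k=\bar\nu+P(\phi_k,\psi_k)$:*

*(i) $\|\phi_k\|_{C^1}+\|\psi_k\|_{C^0}\to0$.*

*(ii) $\operatorname{dist}(y_k,\operatorname{co}\operatorname{supp}\nu)\to0$ uniformly.*

*(iii) $\int G(t,x,y_k)\,dx\to\iint G(t,x,y)\,d\nu(y)\,dx$ uniformly in $t$, for every $G\in C_c(\mathbb R^3\times\mathbb R^5)$.*

*Proof.* We argue by induction, the case of a Dirac mass being trivial. Let $\nu=\lambda\nu_1+(1-\lambda)\nu_2$, let $(\phi^a_l,\psi^a_l,y^a_l)$ be sequences for $\nu_a$, and put $\bar z=\bar\nu_1-\bar\nu_2$. Write $\bar z=(\bar\mu,e\zeta,b\zeta^\perp)$ with $|\zeta|=1$ and $e,b\in\mathbb R$.

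Fix $\varepsilon>0$. Let $\mu'=\bar\mu$ if $\bar\mu\ne0$, and $\mu'=\varepsilon$ otherwise. Define $\xi_0$ by $\mu'(\zeta_2-A\xi_0)=e$, and put $\vartheta=k(\xi_0t+\zeta\cdot x)$.

Take a smooth $1$-periodic $H$ with $-\lambda\le H''\le1-\lambda$, and smooth periodic cutoffs $\chi_1,\chi_2$ with values in $[0,1]$, such that:

- $H''=1-\lambda$ on $\operatorname{supp}\chi_1$ and $H''=-\lambda$ on $\operatorname{supp}\chi_2$;
- in one period, $\{\chi_1=1\}$ and $\{\chi_2=1\}$ have measure at least $\lambda-\varepsilon$ and $1-\lambda-\varepsilon$.

Set
$$(\phi,\psi)=\big(\mu'k^{-2}H(\vartheta),\,bk^{-1}H'(\vartheta)\big)+\sum_{a=1,2}\chi_a(\vartheta)(\phi^a_l,\psi^a_l).$$
By (i) for $\nu_1$ and $\nu_2$, as $l\to\infty$ we have, uniformly,
$$\bar\nu+P(\phi,\psi)=\bar\nu+H''(\vartheta)\bar z+\sum_a\chi_a(\vartheta)(y^a_l-\bar\nu_a)+O(\varepsilon)+o(1).$$
Up to these errors, the right side lies in $\operatorname{co}\operatorname{supp}\nu$, and it equals $y_l^a$ where $\chi_a=1$. Since $\zeta\ne0$, periodic functions of $\vartheta$ converge weakly in $x$ to their means as $k\to\infty$, uniformly in $t$. Apply (iii) for $\nu_a$ to $\chi_a(\vartheta)G$, and let $l\to\infty$, $k\to\infty$, $\varepsilon\to0$ in this order. A diagonal sequence, taken over a countable dense family of functions $G$, satisfies (i)–(iii). ∎

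**Lemma 3.2.** *Let $G_a\in C(\mathcal S\times\mathcal S)$ and $B_a\in C(\mathcal S)$, $a=1,2$, be nonnegative. Suppose that each $z_0\in\mathcal S$ is the barycenter of a laminate $\nu$ on $\mathcal S$ with*
$$\int G_a(z_0,y)\,d\nu(y)\le B_a(z_0),\qquad a=1,2.$$
*Let $\Omega\subset\mathbb R^3$ be bounded and open, $z\in C(\Omega;\mathcal S)$ and $\varepsilon>0$. Then there are pairs $(\phi_i,\psi_i)\in C_c^\infty(\Omega)^2$, with disjoint and locally finite supports and $\sum_i(\|\phi_i\|_{C^1}+\|\psi_i\|_{C^0})\le\varepsilon$, such that $\tilde z=z+\sum_iP(\phi_i,\psi_i)$ belongs to $C(\Omega;\mathcal S)$ and*
$$\int_{\Omega(t)}G_a(z,\tilde z)\,dx\le\int_{\Omega(t)}B_a(z)\,dx+\varepsilon\qquad\text{for every }t\text{ and }a=1,2.$$

*Proof.* Take a Whitney decomposition of $\Omega$ in a rotated frame, so that no face of a cube is parallel to $\{t=0\}$. By continuity and compactness, we can subdivide each cube finitely many times and obtain cubes $Q_i$ and laminates $\nu_i$ with barycenter $0$ such that, on $Q_i$,
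$$z+\operatorname{supp}\nu_i\subset\mathcal S,\qquad\int G_a(z,z+y)\,d\nu_i(y)\le B_a(z)+\varepsilon .$$
Let $\chi\in C_c^\infty(\operatorname{int}Q_i;[0,1])$. Because the faces are tilted, we can make all time slices of $Q_i\cap\{\chi\ne1\}$ uniformly as small as we wish.

Multiply the potentials of Lemma 3.1 for $\nu_i$ by $\chi$. By (i), the resulting field is $\chi y_k+o(1)$. By (ii) and the convexity of $\mathcal S$, for large $k$ its sum with $z$ stays in a compact subset of $\mathcal S$ that does not depend on $\chi$. By (iii), choosing first $\chi$ and then $k$, we get for every $t$
$$\int_{Q_i(t)}G_a(z,\tilde z)\,dx\le\int_{Q_i(t)}(B_a(z)+\varepsilon)\,dx+2^{-i}\varepsilon ,$$
with potentials of size at most $2^{-i}\varepsilon$. The slices $Q_i(t)$ cover $\Omega(t)$ and overlap in null sets. Sum over $i$ and rename $\varepsilon$. ∎

On $\mathbb T^2$ we apply this lemma after discarding the circles $\{x_1=0\}$ and $\{x_2=0\}$.

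If $\tilde z-z\in L^\infty_tL^q_x$, the series converges in $L^q$, both in space-time and on each slice. Hence it preserves $(\mathrm T_A)$, including the side conditions. Moreover, integrating by parts term by term, for $\varphi\in C^2(\bar{\mathscr D})$,
$$t\mapsto\int(\tilde z-z)\varphi\,dx\quad\text{is continuous and bounded by }C\varepsilon\|\varphi\|_{C^2}. \tag{3.2}$$

We measure the distance from $\mathcal K$ by
$$\mathcal J(z):=\omega(1+|w|^q)+\omega^{1-q}|d|^q,\qquad\omega:=1-|\theta|,\quad z\in\mathcal S,$$
and put $\mathcal J=0$ on $\mathcal K$. Since $m-\theta u=2n_+n_-(u_+-u_-)$, we have $\mathcal J\le C(1+N_q)$.

**Lemma 3.3.** *Let $1<q<q_A$. There is $C_0=C_0(A,q)$ such that, for all $z\in\mathcal S$ and $\varepsilon>0$, some laminate $\nu$ on $\mathcal S$ with barycenter $z$ satisfies*
$$\int\mathcal J\,d\nu\le\varepsilon,\qquad\int|y-z|^q\,d\nu(y)\le C_0\mathcal J(z).$$

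This lemma is proved in Section 4.1.

*Proof of Theorem 2.3.* Let $0<\varepsilon<1$ and $0<\varepsilon_l\le2^{-l}\varepsilon$. Starting from $z^0=\breve z$, obtain $z^{l+1}$ from $z^l$ by Lemma 3.2, with tolerance $\varepsilon_l$ and
$$G_1=\mathcal J(y),\quad B_1=\varepsilon_l,\qquad G_2=|y-z|^q,\quad B_2=C_0\mathcal J(z).$$
By Fatou's lemma, $\int_{\Omega_{\rm mix}(t)}\mathcal J(\breve z)\,dx\le C(1+M)$ for every $t$. Therefore, for every $t$ and $l\ge1$,
$$\|(z^1-z^0)(t)\|_q^q\le C(1+M),\qquad\int_{\Omega_{\rm mix}(t)}\mathcal J(z^l)\,dx+\|(z^{l+1}-z^l)(t)\|_q^q\le C2^{-l}\varepsilon .$$
So $z^l-\breve z$ converges in $L^q(\mathscr D)$, uniformly in $t$. Call the limit $z-\breve z$. As $\mathcal J\ge\omega+|d|^q$, the field $z(t)$ is $\mathcal K$-valued a.e. in $\Omega_{\rm mix}(t)$ for every $t$. Thus $z$ is an $L^q$-solution satisfying (a) and the stated bound. By (3.2), $z-\breve z$ lies in $C([0,T];L^q_w)$ and tends to $0$ there as $\varepsilon\to0$.

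To complete (b), enumerate the compact rational cylinders $I_l\times\bar B_l\subset\Omega_{\rm mix}$, and fix smooth probability densities $\varphi_l$ supported in $B_l$. At stage $l$ we have $\max_{I_l}|\int\theta^l\varphi_l\,dx|<1$. By (3.2), this survives in the limit if $\varepsilon_l,\varepsilon_{l+1},\dots$ are chosen small enough. ∎

## 4. The relaxation

### 4.1. Proof of Lemma 3.3

The core is the staircase laminate introduced by Faraco [F] and used for very weak solutions by Astala, Faraco and Székelyhidi [AFS]. Here we must also match the phase and keep the cost proportional to $\mathcal J$.

It suffices to construct $\nu$ on $\mathcal K\cup\{\theta=0\}$. Indeed, the contraction $y\mapsto y+\eta(z-y)$ moves it into $\mathcal S$. An atom in $\mathcal K$ goes to a point with $\omega\simeq\eta$ and $d=O(\eta)$, where $\mathcal J=O(\eta)$.

Put $\kappa=\sqrt{1-A^2}$, so that $1\pm A=\kappa K^{\pm1}$. Since $\bar\mu$ is unconstrained in $\Lambda$, we may perform the splittings in the variables $(E,w)$ and assign phases to the atoms afterwards. We only have to check the mean phase.

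*Step 1. $\theta=0$, $E=\pm\kappa w$ and $|w|=L\ge1$.* Let $v=E/|E|$, and denote the pair $(\kappa av,bv)$ by $(a,b)$. Horizontal and vertical segments in the $(a,b)$-plane have directions in $\Lambda$. Points on the line $a=K^{\pm1}b$, given the phase $\pm1$, belong to $\mathcal K$. Our state is $(L,L)$ or $(L,-L)$.

The point $(L,L)$ splits into $(KL,L)$ and $(L/K,L)$. For the other point and $r>1$, use
$$(L,-L)=\alpha\,(rL,-L)+(1-\alpha)(-L/K,-L),\qquad\alpha=\frac{K+1}{rK+1},$$
$$(rL,-L)=\beta\,(rL,-rL)+(1-\beta)(rL,rL/K),\qquad\beta=\frac{K+r}{r(K+1)} .$$
At $r=1$ we have $\alpha\beta=1$ and
$$\frac d{dr}\log(\alpha\beta)=-\frac{2K}{K+1}=-q_A.$$
As $q<q_A$, we can fix $r>1$ with $\gamma:=\alpha\beta r^q<1$. After $l$ rounds, all the mass is on the two lines, except for an atom of mass $(\alpha\beta)^l$ at $r^l(L,-L)$. We give that atom phase $0$.

The reflections $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(-b,-a)$ exchange the two lines, and fix $(L,L)$ and $(L,-L)$ respectively. Averaging each measure with its mirror image makes the mean phase $0$. In both cases
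$$\int|y|^q\,d\nu\le CL^q\sum_{i\ge0}\gamma^i\le CL^q,\qquad\int\mathcal J\,d\nu\le CL^q\gamma^l\xrightarrow{l\to\infty}0 .$$

*Step 2. $\theta=0$.* Let $X$ be the matrix with rows $E/\kappa$ and $w^\perp$. Then $\det X=E\cdot w/\kappa$, so rank-one directions belong to $\Lambda$. Write $X=R\operatorname{diag}(\sigma_1,\sigma_2)R'$ with $R,R'\in O(2)$, and let $L=1+|X|$. Splitting one diagonal entry after the other leads to the matrices
$$R\operatorname{diag}(\pm L,\pm L)R'\in L\cdot O(2).$$
These are states as in Step 1. We obtain laminates with $\int|y|^q\,d\nu\le C(1+|E|+|w|)^q$ and $\int\mathcal J\,d\nu$ arbitrarily small.

*Step 3. $0<\pm\theta<1$.* We have $z=(1-\omega)z_\pm+\omega z_0$, where
$$z_\pm=(1\pm A,(1\pm A)w,w)\in\mathcal K,\qquad z_0=(1,w+d/\omega,w).$$
The difference $z_\pm-z_0$ lies in $\Lambda$. Apply Step 2 to $z_0$. With $L'=1+|w|+|d|/\omega$ we have $|z|\le CL'$ and $|z_\pm-z|\le C\omega L'$. Hence
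$$\int|y-z|^q\,d\nu\le C\omega(L')^q\le C_0\mathcal J(z).\qquad∎$$

### 4.2. Limits of solutions for $q\ge q_A$

We use the theorem of Petermichl and Volberg [PV], which completes work of Astala, Iwaniec and Saksman [AIS]:

*A planar map $f\in W^{1,2K/(K+1)}_{\rm loc}$ with $\|Df\|^2\le K\det Df$ a.e. belongs to $W^{1,2}_{\rm loc}$.*

Here $\|\cdot\|$ is the operator norm.

**Lemma 4.1.** *If $|\theta|\le1$, $u\in L^{q_A}(\mathscr D)$ and $(\theta,u,\theta u)$ solves the Biot–Savart system, then $u\in L^2(\mathscr D)$.*

*Proof.* The Lax–Milgram theorem gives a solution $u_0\in L^2$ with the same $\theta$. The difference $v=u-u_0$ satisfies $\nabla\cdot v=0$ and $\mu v=\nabla p$. These equations extend to $\mathbb R^2$, by periodicity on the torus and by even reflection of $p$ and $\mu$ on the square.

Write $v=\nabla^\perp\psi$ and $f=(p,-\kappa\psi)$. The rows of $Df$ are orthogonal, with lengths $\mu|v|$ and $\kappa|v|$, and $\det Df=\kappa\mu|v|^2$. Since $K^{-1}\le\mu/\kappa\le K$, the theorem gives $v\in L^2(\mathscr D)$. Then $\int\mu|v|^2\,dx=0$, so $u=u_0$. ∎

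The next lemma is the classical div-curl proof of the arithmetic and harmonic mean bounds [T]. Compare the relaxation theorem of [LM].

**Lemma 4.2.** *Every $z\in L^2(\mathscr D)$ solving the Biot–Savart system satisfies*
$$\|z\|_2\le C\big(1+\|\operatorname{dist}(z,\bar{\mathcal U}_A)\|_2\big). \tag{4.1}$$
*If such fields $z_k$ converge weakly to $z$ and $\operatorname{dist}(z_k,\bar{\mathcal U}_A)\to0$ in $L^2$, then $z\in\mathcal A(\theta)$.*

*Proof.* The Biot–Savart system gives $\int E\cdot w=\int E\cdot\mathbf i$. Applying (1.5) at a nearest point $z'\in\bar{\mathcal U}_A$ and using Young's inequality, we obtain (4.1).

Let $F=\sum_\pm(1\pm A)|j_\pm|^2/n_\pm$, with the same conventions as for $N_q$. It is convex, nonnegative and lower semicontinuous. By (1.6), for $|\theta|<1$,
$$F-E\cdot w=w\cdot d+\frac{|d|^2}{\mu-h}=\frac{(E-\mu w)\cdot(E-hw)}{\mu-h}.$$
For $|\theta|=1$, $F$ is finite only on $\mathcal K$, where $F=E\cdot w$. Hence $\bar{\mathcal U}_A=\{|\theta|\le1,\ F\le E\cdot w\}$.

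The nearest points $z_k'$ satisfy $z_k'-z_k\to0$ in $L^2$. For $0\le\varphi\in C_c^\infty(\mathscr D)$, convexity and the div-curl lemma give
$$\int\varphi F(z)\le\liminf\int\varphi F(z_k')\le\lim\int\varphi\,E_k\cdot w_k=\int\varphi\,E\cdot w.\qquad∎$$

**Proposition 4.1.** *Let $z_k\rightharpoonup z$ in $L^2((0,T)\times\mathscr D)$ be solutions of $(\mathrm T_A)$ with $\operatorname{dist}(z_k,\bar{\mathcal U}_A)\to0$ in $L^2$. Then $z$ is an averaged subsolution.*

*Proof.* Pass to a subsequence along which the distance tends to $0$ in $L^2(\mathscr D)$ for a.e. $t$. Recall that $\theta_k(t)\rightharpoonup\theta(t)$. By Lemma 4.2, for a.e. $t$ the sequence $z_k(t)$ is bounded and all its weak cluster points lie in $\mathcal A(\theta(t))$.

By Mazur's lemma in space-time, for a.e. $t$ we have $z(t)\in\overline{\operatorname{co}}\{z_k(t):k\ge l\}$ for all $l$. So, for every $g\in L^2(\mathscr D)$,
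$$\langle z(t),g\rangle\le\limsup_k\langle z_k(t),g\rangle\le\sup_{y\in\mathcal A(\theta(t))}\langle y,g\rangle .$$
The Hahn–Banach theorem gives (1.2). ∎

States with $|\theta|\le1$ and $m=\theta u$ belong to $\bar{\mathcal U}_A$. Thus Lemmas 4.1–4.2 and Proposition 4.1 prove Theorem 1.2(a), and also the necessity of (1.2) in (b) and (c).

### 4.3. Proof of Theorem 1.2(b)

Let $z$ be an averaged subsolution on $\mathbb T^2$. If $|\int\theta\,dx|=1$, it is $\mathcal K$-valued and there is nothing to prove. Otherwise, note that $\int F\,dx\le C$ on $\mathcal A(\theta)$, and hence on its closed convex hull. So $z$ has finite $2$-action, and Lemma 2.1 provides $z^\varepsilon\to z$ in $L^2$, bounded in $L^\infty_tL^2_x$.

For $|\theta|\le1$ put $\mathsf d(z)=\operatorname{dist}(E,\mathbb B_A(\mu)w)$. This function is continuous, has linear growth, and is uniformly Lipschitz in $(E,w)$. Fix $\eta>0$.

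*Step 1. Oscillations in time.* Call a *loop* any smooth field $y(\tau,x)=(0,\nabla p+c(\tau),\nabla^\perp\psi)$ on $\mathbb T\times\mathbb T^2$ such that $p,c,\psi$ have zero mean in $\tau$.

Suppose $z(t)=\sum\lambda_iz_i$ is a convex combination of elements of $\mathcal A(\theta(t))$. Consider the step function of $\tau$ that equals $z_i-z(t)$ on an interval of length $\lambda_i$. Mollifying it in $(\tau,x)$ gives a loop with
$$\iint\mathsf d(z(t)+y)^2\,dx\,d\tau<\eta . \tag{4.2}$$
By the Lipschitz property, such a loop exists whenever (1.2) holds at time $t$.

For a fixed loop, (4.2) is an open condition on $z(t)$ in $L^2$. Along a subsequence, $z^\varepsilon(t)\to z(t)$ in $L^2$ for a.e. $t$, and each $z^\varepsilon$ is continuous. So, for small $\varepsilon$, there are finitely many disjoint compact intervals in $(0,T)$, of total length greater than $T-\eta$, on each of which $z^\varepsilon(t)$ satisfies (4.2) with a single loop.

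Multiply each loop by a time cutoff close to the indicator function of its interval. Add to $z^\varepsilon$ the corresponding field (3.1), together with the cut-off term $(0,c(kt),0)$, which also solves (1.3). For large $k$ we obtain a solution $z'\in C((0,T)\times\mathbb T^2;\mathcal S)$ of $(\mathrm T_A)$. It lies in $L^\infty_tL^2_x$, is weakly close to $z^\varepsilon$, and satisfies $\iint\mathsf d(z')^2\,dx\,dt\le C\eta$.

*Step 2. Oscillations in space.* Each $z_0\in\mathcal S$ can be written as $z^\sharp+(0,e,0)$, with $z^\sharp\in\bar{\mathcal U}_A$ and $|e|=\mathsf d(z_0)$. As $\bar{\mathcal U}_A$ is the lamination hull of $\mathcal K$ [M, Prop. 4.1], $z^\sharp$ is the barycenter of a laminate on $\mathcal K$. Its second moment is at most $C(1+|z_0|^2)$, by (1.5) and because $E\cdot w$ is affine along $\Lambda$.

Translate this laminate by $(0,e,0)$ and contract it slightly towards $z_0$. This shows that Lemma 3.2 applies with
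$$G_1=\operatorname{dist}(y,\mathcal K)^2,\quad B_1=\mathsf d(z)^2+\eta,\qquad G_2=|y|^2,\quad B_2=C(1+|z|^2).$$
It gives a solution $\tilde z$ of $(\mathrm T_A)$, weakly close to $z'$, with $\iint\operatorname{dist}(\tilde z,\mathcal K)^2\,dx\,dt\le C\eta$. By (4.1) these fields are bounded in $L^2$, so a diagonal sequence converges weakly to $z$ as $\eta\to0$. ∎

### 4.4. Proof of Theorem 1.2(c)

We work with (1.7), where $A$ enters only through the set (1.4) and the final time $T/A$. Let $\mathcal R(A)$ be the set of averaged subsolutions whose phase is continuous on $(0,T/A)\times\mathbb T^2$.

Mollification does not preserve the constraint (1.4). However, a mollified field is an average of translates, so mollification almost preserves (1.2) when the phase is continuous.

**Lemma 4.3.** *Let $0<A'<A<1$ and $z\in\mathcal R(A')$. The restriction of $z$ to $(0,S)$, $S=T/A$, is a weak $L^2$ limit of two-phase $L^\infty$-solutions with Atwood number $A$.*

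*Proof.* Let $\rho:\mathbb T^2\to\mathbb C$ be measurable with $\operatorname{Re}\rho\ge1-A$ and $|\rho|\le2$. By Lax–Milgram there is a unique $Z[\rho]=(E,w)\in L^2$ with
$$E=\rho w,\qquad\nabla\cdot w=0,\qquad\nabla^\perp\cdot E=0,\qquad\int w\,dx=\mathbf i.$$
The map $Z$ commutes with translations, and $\|Z[\rho']-Z[\rho]\|_2\le C\|(\rho'-\rho)w\|_2$. By elliptic regularity, $Z[\rho]$ is smooth for smooth $\rho$, and it varies continuously in $C^1$ along segments of smooth coefficients.

*Step 1. Making room.* By (4.1), the set of weak limits of solutions is weakly closed. So we may replace $z$ by $(\mu,\beta E,w)(s_0+\beta s)$, with $s_0>0$ small and $\beta<1$ close to $1$. This still solves (1.7), and $\mu$ is now uniformly continuous for $s$ in a neighbourhood of $[0,S]$. For a.e. $s$,
$$(E,w)(s)\in\overline{\operatorname{co}}\,\{Z[\rho]:\rho(x)\in\beta\mathbb B_{A'}(\mu(s,x))\text{ a.e.}\}. \tag{4.3}$$
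We may assume $\beta(1-A'^2)>1-A^2$. Comparing the endpoints of the diameters, we find $0<\delta<A-A'$ such that
$$\beta\mathbb B_{A'}(\mu)\subset\operatorname{int}\mathbb B_A(\tilde\mu)\qquad\text{if }|\mu-1|\le A'\text{ and }|\tilde\mu-\mu|\le\delta. \tag{4.4}$$
Call a smooth $\rho$ *good at time $s$* if $\rho(x)\in\operatorname{int}\mathbb B_A(\tilde\mu)$ for all $x$ and all $\tilde\mu$ with $|\tilde\mu-\mu(s,x)|\le\delta/2$. This is a convex condition on each value $\rho(x)$.

*Step 2. Mollification.* Take $\ell$ so small that $\mu$ varies by at most $\delta/4$ when $s$ and $x$ vary by at most $2\ell$. Let $z_\ell$ be obtained by mollifying $z$ at scale $\ell$, first in time and then in space. We claim that, for each $s\in[0,S]$, the pair $(E_\ell,w_\ell)(s)$ lies in the $C^1$-closed convex hull of
$$\{Z[\rho]:\rho\text{ is good at all times in }[s-\ell,s+\ell]\}.$$

Take a coefficient as in (4.3) at a time within $\ell$ of $s$, and mollify it at a scale smaller than $\ell$. This changes $Z[\rho]$ arbitrarily little in $L^2$. By (4.4) and convexity, all translates of the new coefficient by at most $\ell$ are good on $[s-\ell,s+\ell]$. The time-mollified field is thus an $L^2$ limit of convex combinations of such smooth fields $Z[\rho]$.

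Convolution in space is continuous from $L^2$ to $C^1$. The convolution of a smooth $Z[\rho]$ is a $C^1$ limit of convex combinations of its translates. This proves the claim.

*Step 3. Chattering.* Fix $\varepsilon>0$. Divide $[0,S]$ into intervals shorter than $\ell/2$, on each of which $(E_\ell,w_\ell)$ is $\varepsilon$-close in $C^1$ to a fixed convex combination $\sum\lambda_iZ[\rho_i]$ from Step 2. On each interval, switch rapidly among the $\rho_i$, with time fractions $\lambda_i$. Interpolate linearly across the jumps, on very short intervals. This gives a continuous path $\rho(s)$, good at each time $s$, with
$$\sup_{s\le S}\Big\|\int_0^s\big(Z[\rho(s')]-(E_\ell,w_\ell)(s')\big)\,ds'\Big\|_{C^1}\le C\varepsilon. \tag{4.5}$$
On a short initial interval $[0,s_1]$, replace $\rho$ by the linear interpolation from $\mu_\ell(0,\cdot)$ to the first coefficient. For small $s_1$, (4.5) still holds. Define
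$$(\tilde E,\tilde w)(s)=Z[\rho(s)],\qquad\tilde\mu(s)=\mu_\ell(0)-\int_0^s\nabla\cdot\tilde E\,ds' .$$
Then $\tilde z$ is continuous on $[0,S]\times\mathbb T^2$ and solves (1.7). By (4.5), $|\tilde\mu-\mu_\ell|\le C\varepsilon$, so $|\tilde\mu-\mu|\le\delta/2$ for small $\varepsilon$. Hence $\rho\in\operatorname{int}\mathbb B_A(\tilde\mu)$ for $s\ge s_1$.

The same holds for $0<s<s_1$ if $s_1$ is small. Indeed, $\rho(s)$ lies at depth at least $cs/s_1$ in $\mathbb B_A(\tilde\mu(0))$, while the disc moves by at most $C's$, with $c,C'>0$ independent of $s_1$.

We have $\tilde E=\tilde\mu\tilde w$ where $s=0$ or $\tilde w=0$. So $\tilde z$ is a strict subsolution with mixing zone $\{s>0,\ \tilde w\ne0\}$.

By (1.5), the potentials of $\tilde E(s)$ and $\tilde w(s)$ form a nonconstant quasiregular map of the plane, as in Lemma 4.1. Such maps have positive Jacobian a.e. [AIM], so $\tilde w(s)\neq0$ a.e. The solutions given by Theorem 2.1 are therefore two-phase. Finally, $\tilde z\rightharpoonup z_\ell$ as $\varepsilon\to0$ by (4.5), and $z_\ell\to z$ as $\ell\to0$. ∎

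It remains to recover the loss from $A'$ to $A$. The argument is in the spirit of Struwe's monotonicity trick [St].

Fix a countable family in $C_c((0,\infty)\times\mathbb T^2;\mathbb R^5)$ whose members supported in $(0,S)$ are dense in $L^2((0,S)\times\mathbb T^2)$ for every $S$. A *test* $V$ is a finite list of conditions $\iint z\cdot\varphi\in I$, with $\varphi$ in this family and $I$ an open interval with rational endpoints.

Let $\mathcal I_V$ be the set of $A\in(0,1)$ such that the functions in $V$ are supported in $(0,T/A)$ and some element of $\mathcal R(A)$ passes $V$. The set
$$\mathcal E=\{\inf\mathcal I_V:\mathcal I_V\ne\emptyset\}$$
is countable.

Let $A\notin\mathcal E$ and $z\in\mathcal R(A)$. Let $V$ be any test, supported in $(0,T/A)$, that $z$ passes. Then $A\in\mathcal I_V$ and $A\ne\inf\mathcal I_V$. Hence some $z'\in\mathcal R(A')$ with $A'<A$ passes $V$. By Lemma 4.3, so does a two-phase $L^\infty$-solution with Atwood number $A$. These solutions are uniformly bounded in $L^2$ and $V$ is arbitrary, so a sequence of them converges weakly to $z$. ∎

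## References

[AC] J.-P. Aubin, A. Cellina, *Differential Inclusions*, Springer, 1984.

[AFS] K. Astala, D. Faraco, L. Székelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 7 (2008), 1–50.

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton Univ. Press, 2009.

[AIS] K. Astala, T. Iwaniec, E. Saksman, Beltrami operators in the plane, *Duke Math. J.* 107 (2001), 27–56.

[CCF] Á. Castro, D. Córdoba, D. Faraco, Mixing solutions for the Muskat problem, *Invent. Math.* 226 (2021), 251–348.

[CFG] D. Córdoba, D. Faraco, F. Gancedo, Lack of uniqueness for weak solutions of the incompressible porous media equation, *Arch. Ration. Mech. Anal.* 200 (2011), 725–746.

[CFM] Á. Castro, D. Faraco, F. Mengual, Degraded mixing solutions for the Muskat problem, *Calc. Var. Partial Differential Equations* 58 (2019).

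[F] D. Faraco, Milton's conjecture on the regularity of solutions to isotropic equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 20 (2003), 889–909.

[G] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[LM] P. Luna-Velasco, F. Mengual, Mixing zone dynamics for the Saffman–Taylor instability with viscosity jump, arXiv:2610.34504.

[M] F. Mengual, H-principle for the 2D incompressible porous media equation with viscosity jump, arXiv:2004.03307; *Anal. PDE* 15 (2022), 429–476. Numbering refers to the arXiv version.

[O] F. Otto, Evolution of microstructure in unstable porous media flow: a relaxational approach, *Comm. Pure Appl. Math.* 52 (1999), 873–915.

[PV] S. Petermichl, A. Volberg, Heating of the Ahlfors–Beurling operator: weakly quasiregular maps on the plane are quasiregular, *Duke Math. J.* 112 (2002), 281–305.

[St] M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, *Acta Math.* 160 (1988), 19–64.

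[Sz] L. Székelyhidi Jr., Relaxation of the incompressible porous media equation, *Ann. Sci. Éc. Norm. Supér.* 45 (2012), 491–509.

[T] L. Tartar, *The General Theory of Homogenization*, Springer, 2009.
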